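\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Rearrangement invariant spaces with Wiener's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function space on the circle has Wiener's property if an integrable
positive definite function belongs to it as soon as its restriction to
a neighborhood of the origin does. For $L^p$, $1<p<\infty$, this is
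known to happen exactly when $p$ is an even integer.

We show that the even exponents are exceptional among rearrangement
invariant norms in general. Let $X\neq L^1$ be a rearrangement
invariant space which is not contained in $\bigcap_{p<\infty}L^p$. Then
$X$ has Wiener's property if and only if $X=L^{2k}$ for some integer
$k\geq1$. The same classification holds for the Hardy--Littlewood
majorant property. Among smaller spaces we find a threshold: the Orlicz
space of $\exp((\log u)^\beta)$, $\beta>1$, has Wiener's property if
and only if $\beta\geq 3/2$.

\medskip

\noindent{\bf Espaces invariants par r\'earrangement ayant la
propri\'et\'e de Wiener.}

\noindent{\bf R\'esum\'e.} Soit $X\neq L^1$ un espace invariant par
r\'earrangement sur le cercle, non contenu dans
$\bigcap_{p<\infty}L^p$. Nous montrons que $X$ a la propri\'et\'e de
Wiener si et seulement si $X=L^{2k}$ pour un entier $k\geq 1$. Il en va
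de m\^eme pour la propri\'et\'e du majorant de Hardy et Littlewood.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call an integrable function $f$ on the circle $\TT$ positive definite
when none of its Fourier coefficients lies outside $[0,\infty)$. For
some ways of measuring size, such a function cannot be larger on the
whole circle than it is near the origin. If it is bounded near $0$, its
Fourier series converges absolutely. If it is square integrable near
$0$, it is in $L^2(\TT)$, by a theorem of Wiener.

It is natural to ask which ways of measuring size behave like this. The
usual setting for such a question is that of rearrangement invariant
(r.i.) spaces, whose norms depend only on the distribution of $|f|$.

\begin{problem}\label{problem}
Say that an r.i.\ space $X$ on $\TT$ has \emph{Wiener's property} if
every integrable positive definite function $f$, such that
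$f\one_{(-\varepsilon,\varepsilon)}\in X$ for some $\varepsilon>0$,
belongs to $X$. Which spaces have this property?
\end{problem}

For $L^1$ the condition is void, and we leave this space aside. Wiener
raised the question for $L^p$. Even exponents have the property, and
Wainger \cite{Wa} and Shapiro \cite{Sh} proved that no other
$p\in(1,\infty)$ does. The closest earlier work is that of Bonami and
R\'ev\'esz \cite{BR}. They gave counter-examples with large gaps and
with measurable exceptional sets. They also showed that, for $p>2$ not
even, a positive definite function can be in $L^p$ near $0$ without
being in $L^q(\TT)$, provided that $q<p$ is close enough to $p$.
Estimates of coefficients and comparisons with Lorentz spaces are in
\cite{ARV,ATT}, and the constants in higher dimension are studied in
\cite{GT}.

Shapiro linked the question to the majorant problem of Hardy and
Littlewood \cite{HL}. The majorant property of $L^p$, $p<\infty$, fails
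unless $p$ is even, by Boas \cite{Bo} and Bachelis \cite{Ba}. See
\cite{GR,MS} for quantitative versions, and \cite{GGPRY,Pan} for recent
work on small counter-examples. For $p>2$, the unbounded
counter-examples are products of many copies of one polynomial. They
gain a fixed factor per copy at a given exponent, and that gain vanishes
at the even integers. So they are not suited to norms which are very
close to an even one, or to norms with no definite exponent. To our
knowledge, no classification has been obtained beyond the Lebesgue
scale.

We solve Problem \ref{problem} for all spaces that are not contained in
every $L^p$, $p<\infty$, with no regularity assumption. \emph{Apart from
$L^1$, the only such spaces with Wiener's property are
$L^2,L^4,L^6,\dots$} (Theorem \ref{th:main}). Thus Wiener's theorem
admits no Lorentz or Orlicz refinement, however slight: it fails for
$L^{2k,r}$ when $r\neq 2k$, and for $L^{2k}(\log\log L)^a$ when
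$a\neq0$. Moreover, for every $p\geq2$, the smallest r.i.\ space which
contains $L^p$ and has Wiener's property is $L^{2\lfloor p/2\rfloor}$.
We obtain the same classification for the majorant property, and the
dual one for the lower majorant property. Inside $\bigcap_{p<\infty}L^p$
there are many spaces with Wiener's property. We do not classify them,
but we locate the exact point where the property appears in the scale
$\exp((\log L)^\beta)$.

All our examples come from counting roots of polynomials over a finite
field. The majorant is essentially bounded, except for one tall peak.
Two changes of phase turn this peak into a lower and wider one.
Rearrangement invariance lets us use the new peak as the input of a
further example, and iterating this leads to the next even exponent
below.

\section{Even exponents and majorants}\label{sec:positive}

We write $\TT=\RR/\ZZ$, $e(t)=e^{2\pi it}$ and $e_h(x)=e(hx)$. For
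$0<a\leq1/2$ let $\Delta_a(x)=(1-|x|/a)_+$ on $[-1/2,1/2]$. Its Fourier
coefficients are non negative and summable, and $\widehat{\Delta_a}(0)=a$.
All compact groups carry their Haar probability measure. We write
$g\prec G$, and call $G$ a majorant of $g$, when
$|\widehat g|\leq\widehat G$. This relation is preserved by sums and by
products. The letters $c,C$ denote positive constants which may change
from line to line.

An r.i.\ space is a Banach function space as in \cite{BS}, so it has the
Fatou property. Equality of spaces means equality of sets, hence
equivalence of norms, and all inclusions are continuous. We normalize
$\|1\|_X=1$, so that $\|f\|_1\leq\|f\|_X\leq\|f\|_\infty$. If $u$ is a
random variable on any probability space, $\|u\|_X$ is the norm of a
function on $\TT$ with the same distribution. We use the following
standard facts from \cite[Chapters 2 and 3]{BS}. Convolution with
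$V\in L^1$ has norm at most $\|V\|_1$ on $X$. For $D\geq1$,
\begin{equation}\label{eq:dilation}
\PP(|u|>t)\leq D\,\PP(|v|>t)\ \text{ for all }t>0
\quad\Longrightarrow\quad \|u\|_X\leq D\|v\|_X .
\end{equation}
The fundamental function $\varphi(t)=\|\one_{[0,t]}\|_X$ is non
decreasing, and $\varphi(t)/t$ is non increasing. If $u$ is supported on
a set of measure $t$, then
\begin{equation}\label{eq:holder}
\|u\|_1\leq \frac{t}{\varphi(t)}\,\|u\|_X .
\end{equation}
Splitting a function into dyadic levels shows that
$\varphi(t)\leq Ct^{1/s}$ implies $L^r\subset X$ for $r>s$, and that
$\varphi(t)\leq Ct$ implies $X=L^1$. In the other direction, we have
$h\,\varphi(\PP(|u|\geq h))\leq\|u\|_X$, so that
$\varphi(t)\geq ct^{1/s}$ implies $X\subset L^r$ for $r<s$.

\begin{definition}
The space $X$ has the \emph{majorant property}, with constant $K$, if
$\|g\|_X\leq K\|G\|_X$ for all trigonometric polynomials $g\prec G$.
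\end{definition}

We first recall the positive results, in the form that we need.

\begin{theorem}[Wiener, Hardy--Littlewood, Shapiro]\label{th:positive}
The majorant property implies Wiener's property. Both hold for $L^{2k}$,
and for the Orlicz space of any non zero function
$A(u)=\sum_{k\geq1}a_ku^{2k}$ which is entire with $a_k\geq0$.
\end{theorem}

\begin{proof}
Let $f$ be positive definite, with
$f\one_{(-\varepsilon,\varepsilon)}\in X$ and $\varepsilon\leq1/2$. Then
$\varepsilon f\prec\Delta_\varepsilon f$. The Fej\'er means therefore
satisfy
$\varepsilon\|\sigma_Nf\|_X\leq K\|\Delta_\varepsilon f\|_X$, and
$f\in X$ by the Fatou property.

If $g\prec G$ then $g^k\prec G^k$, and Parseval's identity gives
$\|g\|_{2k}\leq\|G\|_{2k}$. Hence also
$\int A(|g|/\lambda)\leq\int A(|G|/\lambda)$ for all $\lambda>0$.
\end{proof}

To prove a converse, we need to apply the majorant property on other
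groups. The first step is classical, and we follow \cite{GR}.

\begin{lemma}\label{lem:torus}
If $F$ is continuous on $\TT^D$ and
$F_N(x)=F(x,Nx,\dots,N^{D-1}x)$, then $\|F_N\|_X\to\|F\|_X$. If $X$ has
the majorant property, then $\|g\|_X\leq K\|G\|_X$ for all $g\prec G$ on
$\TT^D$ with absolutely convergent Fourier series.
\end{lemma}

\begin{proof}
Up to an error which tends uniformly to $0$, we may replace $F$ by a
function that is constant on the cubes of the grid of mesh $1/N$. The
cube containing $(x,Nx,\dots,N^{D-1}x)$ is given by the first $D$ digits
of $x$ in base $N$, so it is uniformly distributed. This proves the
first claim. For the second, note that $g_N\prec G_N$, and that these
functions are the uniform limits of their partial Fourier sums.
\end{proof}

Given finitely many random variables $u_j$ and weights $w_j\geq0$ with
$\sum w_j\leq1$, we denote by $\bigoplus_j(u_j,w_j)$ their
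\emph{mixture}. It is obtained by choosing the index $j$ with
probability $w_j$ and then evaluating $u_j$, and it vanishes if no index
is chosen. A mixture with one term is written $(u,w)$. Put
$\ZZ_N=\ZZ/N\ZZ$ and $\delta_d=(2d+2)^{-d-1}$.

\begin{lemma}\label{lem:transfer}
Let $X$ have the majorant property, and let $d\geq1$.
\begin{itemize}
\item[(i)] If $g\prec G$ on $\ZZ_N^d$ and $0<w\leq1$, then
$\|(g,\delta_dw)\|_X\leq 2K\|(G,w)\|_X$.
\item[(ii)] Assume that $L^r\subset X$ for some $r<\infty$. There is a
constant $C$, depending only on $X$ and $d$, such that
\[
\Big\|\bigoplus_j(g_j,w_j)\Big\|_X\leq
C\,\Big\|\bigoplus_j(G_j,w_j)\Big\|_X
\]
for all weights $w_j$ and all pairs $g_j\prec G_j$ on groups
$\ZZ_{N_j}^d$.
\end{itemize}
\end{lemma}

\begin{proof}
To a function $G$ on $\ZZ_N^d$ and a weight $w$ we associate the
function
\[
\widetilde G(x_0,\dots,x_d)=\Delta_{w/2}(x_0)\sum_{y\in\ZZ_N^d}G(y)
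\prod_{i=1}^d\Delta_{1/(2N)}(x_i-y_i/N)
\]
on $\TT^{d+1}$. Its Fourier coefficient at $(m_0,m)$ is
$\widehat G(m\bmod N)$ times a non negative summable factor which does
not depend on $G$. So $\widetilde g\prec\widetilde G$. Moreover,
$\widetilde G$ is distributed as $(G,w)$ multiplied by $d+1$ independent
uniform variables on $[0,1]$. The product of these variables is at least
$1/2$ when each is at least $1-1/(2d+2)$, an event of probability
$\delta_d$. Hence, for $t>0$,
\begin{equation}\label{eq:tents}
\PP(|\widetilde G|>t)\leq w\,\PP(|G|>t),\qquad
\PP(|\widetilde g|>t/2)\geq\delta_dw\,\PP(|g|>t).
\end{equation}
Now (i) follows from Lemma \ref{lem:torus}.

For (ii), we may assume by \eqref{eq:dilation} that $w_j>0$ and
$\sum w_j\leq1/2$. Form $\widetilde g_j$ and $\widetilde G_j$ with the
weight $w_j$, using disjoint sets of variables for different $j$. Then
$\sum\widetilde g_j\prec\sum\widetilde G_j$. For each $j$, the terms
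$\widetilde g_i$ with $i\neq j$ all vanish with probability at least
$1/2$, independently of $\widetilde g_j$. So \eqref{eq:tents},
\eqref{eq:dilation} and Lemma \ref{lem:torus} give
\[
\Big\|\bigoplus_j(g_j,w_j)\Big\|_X\leq
\frac4{\delta_d}\Big\|\sum_j\widetilde g_j\Big\|_X\leq
\frac{4K}{\delta_d}\Big\|\sum_j\widetilde G_j\Big\|_X .
\]
It remains to compare an independent sum with a mixture. This is an
inequality of Johnson and Schechtman \cite{JS}, and we include a proof.
Let $v=\bigoplus_j(G_j,w_j)$, normalized by $\|v\|_X=1$, and let
$\nu(t)=\PP(|v|>t)\leq\min(1,1/t)$. If $Y_l$ is the $l$-th largest of
the $|\widetilde G_j|$, independence gives
$\PP(Y_l>t)\leq\nu(t)^l/l!$. Thus $\|Y_l\|_X\leq1$ for all $l$, and
$\EE Y_l^r\leq(r+1)/l!$ for $l\geq r+1$. Since $L^r\subset X$, we get
$\|\sum\widetilde G_j\|_X\leq\sum_l\|Y_l\|_X\leq C$.
\end{proof}

Here are the examples to which this lemma will be applied. Let $q$ be an
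odd prime and $\chi$ the quadratic character of $\FF_q$, with
$\chi(0)=0$. The polynomials $P\in\FF_q[t]$ of degree less than $d$ form
a group isomorphic to $\ZZ_q^d$. On this group we define
\begin{gather*}
R_q(P)=\#\{t\in\FF_q:P(t)=0\},\\
S_q(P)=\frac1{\sqrt q}\sum_{t\in\FF_q}\chi(P(t)),\qquad
T_q(P)=\#\{t\in\FF_q:P(t)=t^d\}.
\end{gather*}
The function $R_q$ equals $q$ at the origin, which has measure $q^{-d}$,
and is at most $d-1$ elsewhere. For $d=3$, the function $S_q$ is closely
related to the example for the cone in Mockenhaupt and Tao
\cite[Section 7]{MT}.

\begin{lemma}\label{lem:examples}
We have $S_q\prec R_q$ and $T_q\prec R_q$. Moreover:
\begin{itemize}
\item[(i)] if $d=2k+1$ with $k\geq0$, and $q>2k$, then
$\PP(S_q\geq\sqrt q/2)\geq q^{-k}/3$;
\item[(ii)] $0\leq T_q\leq d$, and $\EE T_q^d=\EE R_q^d$.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the three functions has the form
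\[
\frac1q\sum_{t,\lambda\in\FF_q}c(t,\lambda)\,e(\lambda P(t)/q),
\]
and $P\mapsto e(\lambda P(t)/q)$ is a character. For $R_q$ we have
$c=1$. For $T_q$ we have $c=e(-\lambda t^d/q)$. For $S_q$ we have
$c=\chi(\lambda)\sqrt q/\tau$, where $\tau$ is the Gauss sum and
$|\tau|=\sqrt q$. In all cases $|c|\leq1$, which gives the two
majorizations.

If $P=Q^2$ with $Q\neq0$ and $\deg Q\leq k$, then
$S_q(P)\geq(q-k)/\sqrt q\geq\sqrt q/2$. There are
$(q^{k+1}-1)/2\geq q^{k+1}/3$ such $P$, whence (i).

The polynomial $P(t)-t^d$ has at most $d$ roots. The values of $P$ at
any $d$ or fewer distinct points are independent and uniform. Writing
$T_q$ and $R_q$ as sums of indicators and expanding their $d$-th powers,
we find the same expectation term by term. This proves (ii).
\end{proof}

\section{Negative results in Wiener's problem}\label{sec:results}

We begin with the result for polynomials.

\begin{theorem}\label{th:majorant}
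Let $X$ be an r.i.\ space which is not contained in
$\bigcap_{p<\infty}L^p$. Then $X$ has the majorant property if and only
if $X=L^{2k}$ for some integer $k\geq1$.
\end{theorem}

Until the end of its proof, $X$ has the majorant property with constant
$K$. It is convenient to use a logarithmic scale, and we put
\[
\omega(s)=-\log\varphi(e^{-s})\quad(s\geq0),\qquad
\gamma=\limsup_{s\to\infty}\frac{\omega(s)}s .
\]
The function $\omega$ is non decreasing and $1$-Lipschitz, and
$\omega(0)=0$. For $X=L^p$ one has $\gamma=1/p$.

Apply Lemma \ref{lem:transfer} (i) to $S_q\prec R_q$, with $d=2k+1$. By
Lemma \ref{lem:examples} (i), for $k\geq0$, $0<w\leq1$ and any odd prime
$q>2k$,
\begin{equation}\label{eq:basic}
\sqrt q\;\varphi\big(\delta_{2k+1}wq^{-k}/3\big)\leq
4K\Big(2k\,\varphi(w)+q\,\varphi\big(wq^{-2k-1}\big)\Big).
\end{equation}
With $w=e^{-s}$, $l=\log q$ and $b_k=\log(3/\delta_{2k+1})$, this gives
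\begin{multline}\label{eq:explicit}
\omega(s+kl+b_k)\geq
\min\Big\{\omega(s)+\frac l2,\ \omega\big(s+(2k+1)l\big)-\frac l2\Big\}\\
-\log\big(4K(2k+1)\big).
\end{multline}
Now fix $k$. By Bertrand's postulate, every $l\geq0$ is within a bounded
distance of the logarithm of an admissible prime. As $\omega$ is
Lipschitz, we obtain for all $s,l\geq0$
\begin{equation}\label{eq:recursion}
\omega(s+kl)\geq
\min\Big\{\omega(s)+\frac l2,\ \omega\big(s+(2k+1)l\big)-\frac l2\Big\}-C,
\end{equation}
where $C$ depends only on $k$ and $K$.

Our first proposition says that a power gain over an even exponent, even
along a sparse sequence of scales, propagates down to the previous even
exponent.

\begin{proposition}\label{prop:descent}
If $k\geq1$ and $\gamma>1/(2k+2)$, then $L^{2k}\subset X$.
\end{proposition}

\begin{proof}
\emph{Step 1. For every $k\geq1$, if $\gamma>1/(2k+1)$, then
$\omega(s)\geq s/(2k)-C$ for all $s\geq0$.}

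Call $\sigma$ good if $\omega(\sigma)\geq\sigma/(2k+1)$. There are
arbitrarily large good numbers. Let $\theta=k/(2k+1)$. Taking $s=0$ and
$l=\sigma/(2k+1)$ in \eqref{eq:recursion}, we see that
\begin{equation}\label{eq:good}
\omega(\theta\sigma)\geq\frac{\theta\sigma}{2k}-C
\qquad\text{whenever $\sigma$ is good.}
\end{equation}
Fix $\lambda$ with $1<\lambda<(2k+1)/(2k)$. Since $\omega$ is non
decreasing, there is $\sigma_0>0$ such that, if $\sigma\geq\sigma_0$ is
good, then so are all points of $[\theta\sigma,\lambda\theta\sigma]$. By
induction, all points of $[\theta^j\sigma,\lambda^j\theta^j\sigma]$ are
good as long as $\theta^{j-1}\sigma\geq\sigma_0$.

Choose $j_0\geq1$ with $\lambda^{j_0}\geq1/\theta$. For $j\geq j_0$, the
last interval contains $[\theta^j\sigma,\theta^{j-1}\sigma]$. Hence all
points of $[\sigma_0,\theta^{j_0-1}\sigma]$ are good. Letting $\sigma$
tend to infinity through good values, we find that every number larger
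than $\sigma_0$ is good. The claim now follows from \eqref{eq:good}.

\smallskip
\emph{Step 2. If $k\geq1$ and $\gamma>1/(2k+2)$, then
$\gamma>1/(2k+1)$.}

Put $n=2k+2$ and $u(s)=\omega(s)-s/n$. Step 1, with $k+1$ in place of
$k$, shows that $u$ is bounded from below. In terms of $u$, inequality
\eqref{eq:recursion} reads
\[
u(s+kl)\geq\min\big\{u(s)+l/n,\ u(s+(n-1)l)\big\}-C .
\]
Let $\varepsilon=\gamma-1/n>0$, and suppose that the claim fails, that
is, $\varepsilon\leq1/(n(n-1))$. Take $0<\varepsilon'<\varepsilon$.
There are arbitrarily large $\sigma$ with
$u(\sigma)\geq\varepsilon'\sigma$. For these we choose
$l=n\varepsilon'\sigma$ and $s=\sigma-(n-1)l\geq0$, and get
\[
u\big((1-n^2\varepsilon'/2)\,\sigma\big)\geq\varepsilon'\sigma-C .
\]
Note that $n^2\varepsilon/2<1$, because $n\geq4$. It follows that
$\varepsilon\geq\varepsilon'/(1-n^2\varepsilon'/2)$, which is false for
$\varepsilon'$ close to $\varepsilon$.

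\smallskip
\emph{Step 3. Conclusion.}

By the two previous steps, $\varphi(t)\leq Ct^{1/(2k)}$, and so
$L^{2k+1}\subset X$. Let $f\geq0$ be bounded, with $\|f\|_{2k}\leq1$.
For $j\geq0$ let $t_j$ be the measure of $\{2^j\leq f<2^{j+1}\}$, and
let $w_j=4^{jk}t_j$. Only finitely many $w_j$ are non zero, and
$\sum w_j\leq1$. Choose primes $q_j>2k$ with
$4^{j+1}\leq q_j\leq C4^j$, and take $d=2k+1$.

By Lemma \ref{lem:examples} (i), we have
$w_j\,\PP(S_{q_j}\geq2^j)\geq ct_j$. Using \eqref{eq:dilation} and then
Lemma \ref{lem:transfer} (ii), we obtain
\[
\|f\one_{\{f\geq1\}}\|_X\leq C\Big\|\bigoplus_j(S_{q_j},w_j)\Big\|_X
\leq C\Big\|\bigoplus_j(R_{q_j},w_j)\Big\|_{2k+1}.
\]
The right hand side is bounded, since
$\EE R_q^{2k+1}\leq(2k)^{2k+1}+1$ for every $q$. Thus $\|f\|_X\leq C$,
and the Fatou property gives $L^{2k}\subset X$.
\end{proof}

The second proposition provides the power gain. Its only input is one
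function of $X$ outside $L^n$, whose $n$-th moment may diverge as slowly
as one likes.

\begin{proposition}\label{prop:gain}
If $n\geq2$ is even and $X\not\subset L^n$, then $\gamma>1/n$.
\end{proposition}

\begin{proof}
If we had $\gamma<1/n$, then $\varphi(t)\geq ct^{1/s}$ for some $s>n$,
and $X\subset L^n$. So $\gamma\geq1/n$, and Proposition
\ref{prop:descent} with $2k=n$ gives $L^n\subset X$. In particular,
Lemma \ref{lem:transfer} (ii) is available. We take $d=n$ throughout.

Consider finitely many odd primes $q$, with weights $w_q$ of sum $1$.
Choose $q$ at random according to these weights, and then choose $P$
uniformly. This defines the random variables $R=R_q(P)$ and $T=T_q(P)$.
We call this pair a \emph{block}. Write $R=B+Z$, where $Z=R\one_{\{P=0\}}$
and $0\leq B\leq n-1$. The variable $Z$ takes the value $q$ with
probability $w_qq^{-n}$, so $\EE Z^n=1$. By Lemma \ref{lem:examples}
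(ii), we have $\EE B^n=\EE T^n-1$ and $\EE T^n\leq n^n$. Therefore
\begin{equation}\label{eq:deficit}
\|T\|_n\geq1,\qquad \|B\|_n\leq\rho\|T\|_n,\qquad
\text{where }\rho=(1-n^{-n})^{1/n}<1 .
\end{equation}

We claim that, given $\varepsilon>0$ and an odd prime $q_0$, there is a
block with $\|Z\|_X\leq\varepsilon$ which uses only primes $q\geq q_0$.
Indeed, take $f\geq0$ with $\|f\|_X\leq\varepsilon$ and $f\notin L^n$.
For a prime $q\geq q_0$, let $t_q$ be the measure of the set where $q$
is the largest prime not exceeding $f$. On this set $q\leq f<2q$, so
$\sum q^nt_q=\infty$. Keep finitely many primes, for which the sum $M$
of the $q^nt_q$ is at least $1$, and set $w_q=q^nt_q/M$. Then
$\PP(Z=q)\leq t_q$, so $\|Z\|_X\leq\|f\|_X$, as claimed.

Now let $m\geq1$. We choose independent blocks $(R^{(i)},T^{(i)})$, for
$i=1,\dots,m$, one after the other. We require that the primes of each
block exceed those of the previous ones, and that
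\[
n^m\,\|Z^{(i)}\|_X\prod_{j<i}\|R^{(j)}\|_\infty\leq\frac{\rho^m}m .
\]
Put $G=\prod_iR^{(i)}$ and $g=\prod_iT^{(i)}$. We have
\[
G=\prod_iB^{(i)}+\sum_{i=1}^m
\Big(\prod_{j<i}R^{(j)}\Big)Z^{(i)}\Big(\prod_{j>i}B^{(j)}\Big).
\]
We estimate the first term in $L^n$, by independence and
\eqref{eq:deficit}, and the others by the choice of the blocks. This
gives
\[
\|G\|_X\leq C\rho^m\|g\|_n+\rho^m\leq C\rho^m\|g\|_n .
\]

On the other hand, $g$ and $G$ are mixtures, with the same weights, of
tensor products
\[
T_{q_1}\otimes\dots\otimes T_{q_m}\prec R_{q_1}\otimes\dots\otimes R_{q_m}.
\]
The primes $q_1,\dots,q_m$ are distinct, so these functions live on a
group isomorphic to $\ZZ_N^n$ with $N=q_1\cdots q_m$. The dimension $n$
does not depend on $m$. Hence Lemma \ref{lem:transfer} (ii) yields
\begin{equation}\label{eq:gain}
\|g\|_X\leq C\rho^m\|g\|_n,
\end{equation}
with $C$ independent of $m$.

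The tall peaks have now disappeared, since $g$ takes integer values in
$[0,n^m]$. There are $O(m)$ dyadic levels, so for some $h\in[1,n^m]$ the
number $t=\PP(g\geq h)$ satisfies $h^nt\geq c\|g\|_n^n/m$. In particular
$t\geq c\,n^{-nm}/m$. As $h\varphi(t)\leq\|g\|_X$, inequality
\eqref{eq:gain} gives
\[
\varphi(t)\leq Cm^{1/n}\rho^m\,t^{1/n}.
\]
For large $m$, the number $s=\log(1/t)$ thus satisfies $s\leq Cm$ and
$\omega(s)\geq s/n+cm$. Since $s\geq\omega(s)$, it tends to infinity
with $m$. We conclude that $\gamma\geq1/n+c/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:majorant}]
One direction is in Theorem \ref{th:positive}. For the other, let
$n\geq2$ be the least even integer such that $X\not\subset L^n$. By
Proposition \ref{prop:gain}, $\gamma>1/n$.

Inequality \eqref{eq:basic} with $k=0$ and $w=1$ gives
$\varphi(1/q)\geq cq^{-1/2}$ for all odd primes $q$, so that
$\gamma\leq1/2$. Hence $n=2k+2$ with $k\geq1$. We have
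$X\subset L^{2k}$ by the choice of $n$, and $L^{2k}\subset X$ by
Proposition \ref{prop:descent}.
\end{proof}

We now pass from polynomials to functions. A function with spectrum
$n_1<n_2<\cdots$ is said to have gaps tending to infinity if
$n_{j+1}-n_j\to\infty$.

\begin{theorem}\label{th:counter}
Let $X\neq L^1$ be an r.i.\ space without the majorant property, and let
$U\subset\TT$ be a non empty symmetric open set. There is an integrable
positive definite function $f$, with spectrum in $\NN$, such that
$f\one_{\TT\setminus U}\in X$ and $f\notin X$. If
$L^r\subset X\subset L^2$ for some $r<\infty$, then $f$ can be taken with
gaps tending to infinity.
\end{theorem}

The construction with three triangles below is Shapiro's \cite{Sh}, in
the form used in \cite{BR}. The gaps are obtained by a random choice.

\begin{proof}
Given $\varepsilon>0$, we first find a positive definite polynomial
$f\neq0$ with
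\begin{equation}\label{eq:peak}
\|f\one_{\TT\setminus U}\|_X+\|f\|_1\leq\varepsilon\|f\|_X .
\end{equation}
Choose $a\in U\setminus\{0,1/2\}$ and a small $\delta>0$, so that
$I=[a-\delta,a+\delta]$ lies in $U$ and the intervals $I$, $-I$,
$[-\delta,\delta]$ are disjoint. Since $X\neq L^1$, we may also assume
that $6\delta/\varphi(6\delta)\leq\varepsilon/4$. Let $\zeta$ be a
continuous function with values in $[0,1]$, equal to $0$ on $\pm I$ and
to $1$ outside $U$.

Take non zero polynomials $g\prec G$ with $\|G\|_X\leq\eta\|g\|_X$,
where $\eta$ is small in terms of $\delta$ and $\varepsilon$. Define
\[
F(x,y)=2\Delta_\delta(x)G(y)+\Delta_\delta(x-a)g(y)
+\Delta_\delta(x+a)\overline{g(-y)} .
\]
Its Fourier coefficients are summable, and
\[
\widehat F(m,\nu)=2\widehat{\Delta_\delta}(m)
\Big(\widehat G(\nu)+\operatorname{Re}\big(\widehat g(\nu)e(-ma)\big)\Big)\geq0 .
\]
By \eqref{eq:dilation} we have $\|F\|_X\geq\delta\|g\|_X/2$, while
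$\|\zeta(x)F\|_X\leq2\|G\|_X$. By \eqref{eq:holder} we have
$\|F\|_1\leq\varepsilon\|F\|_X/4$. So, for small $\eta$,
\begin{equation}\label{eq:peak2}
\|\zeta F\|_X+\|F\|_1\leq\frac\varepsilon2\|F\|_X .
\end{equation}
By Lemma \ref{lem:torus}, a long enough partial Fourier sum of
$F(x,Nx)$, with $N$ large, satisfies \eqref{eq:peak}.

Suppose now that $L^r\subset X\subset L^2$. Since $F(0,y)=2G(y)$, for
each $\nu$ in the spectrum of $G$ the numbers
$\widehat F(m,\nu)/(2\widehat G(\nu))$, $m\in\ZZ$, form a probability
distribution. Choose independent integers $m_\nu$ with these
distributions, and put
\[
F'(x,y)=2\sum_\nu\widehat G(\nu)\,e(m_\nu x+\nu y).
\]
The expectation of $F'$ is $F$. At each point, $F'-F$ is a sum of
independent centered variables bounded by $4\widehat G(\nu)$. By the
Marcinkiewicz--Zygmund inequality, some choice of the $m_\nu$ gives
$\|F'-F\|_r\leq C\|G\|_2$, and hence
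\[
\|F'-F\|_X\leq C\|G\|_X\leq C\eta\|g\|_X .
\]
For small $\eta$, the polynomial $F'$ therefore satisfies
\eqref{eq:peak2} with $3\varepsilon/4$ in place of $\varepsilon/2$. For
large $N$, the polynomial $F'(x,Nx)$ then satisfies \eqref{eq:peak}, and
its gaps are at least $N-2\max|m_\nu|$.

Finally, take positive definite polynomials $f_j$ with
\[
\|f_j\|_X=2^j,\qquad
\|f_j\one_{\TT\setminus U}\|_X+\|f_j\|_1\leq2^{-j},
\]
and with gaps at least $j$ in the second case. Let $N_j\geq1$ bound the
degree of $f_j$. Choose integers $h_j$ so that the intervals
$[h_j-2N_j,h_j+2N_j]$ lie in $(0,\infty)$ in increasing order, the
$j$-th one being at distance at least $j$ from the next. The series
$f=\sum_je_{h_j}f_j$ converges in $L^1$, and it converges in $X$ outside
$U$. Its sum is positive definite and has the required spectrum. Each
term $e_{h_j}f_j$ is the convolution of $f$ with a modulated de la
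Vall\'ee Poussin kernel, of $L^1$ norm at most $3$. If $f$ were in $X$,
we would get $2^j\leq3\|f\|_X$ for all $j$, which is impossible.
\end{proof}

\begin{remark}
The random choice costs only $C\|G\|_2$ in any fixed $L^r$. So it also
applies to the pairs with $\|G\|_p\leq\eta\|g\|_q$, $2<q<p$, constructed
in \cite{BR}, when one uses the $L^p$ norm outside $U$ and the $L^q$
norm on $\TT$. For $p>2$, this allows arbitrarily large gaps in the two
exponent theorem of \cite{BR}, a point which was left open there.
\end{remark}

Take $U$ away from the origin in Theorem \ref{th:counter}. Together with
Theorem \ref{th:positive}, it shows that Wiener's property and the
majorant property are equivalent for every r.i.\ space other than $L^1$.
Theorem \ref{th:majorant} now gives our main result.

\begin{theorem}\label{th:main}
Let $X\neq L^1$ be an r.i.\ space on $\TT$ which is not contained in
$\bigcap_{p<\infty}L^p$. Then $X$ has Wiener's property if and only if
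$X=L^{2k}$ for some integer $k\geq1$.

In particular, an r.i.\ space $X\neq L^1$ with Wiener's property is
contained in $L^2$. If it contains $L^p$, where $2\leq p<\infty$, then
it contains $L^{2\lfloor p/2\rfloor}$.
\end{theorem}

There is a dual statement. The space $X$ has the \emph{lower majorant
property} if every trigonometric polynomial $h$ has a majorant $H\in X$
with $\|H\|_X\leq C\|h\|_X$. Hardy and Littlewood \cite{HL} proved that
$L^{2k/(2k-1)}$ has this property for every integer $k\geq1$.

\begin{corollary}
Let $X$ be an r.i.\ space which fails to contain $L^p$ for some $p>1$.
Then $X$ has the lower majorant property if and only if
$X=L^{2k/(2k-1)}$ for some integer $k\geq1$.
\end{corollary}

\begin{proof}
We use the duality argument of \cite{Bo,Ba}. Assume the lower majorant
property, and let $X'$ be the associate space. For polynomials
$g\prec G$ and $h$, and $H$ as above,
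\[
\Big|\int g\overline h\Big|\leq\sum_\nu\widehat G(\nu)\widehat H(\nu)
=\int G\overline H\leq C\|G\|_{X'}\|h\|_X .
\]
By taking Fej\'er means, the resulting bound extends to all $h\in X$. So
$X'$ has the majorant property. Since $X''=X$, the space $X'$ is not
contained in $L^{p/(p-1)}$. Theorem \ref{th:majorant} gives
$X'=L^{2k}$.
\end{proof}

The hypothesis of Theorem \ref{th:main} cannot be removed, as $L^\infty$
and the Orlicz spaces of Theorem \ref{th:positive} show. Nor does every
small space have Wiener's property. Because the constants in
\eqref{eq:explicit} are explicit, we can find the exact threshold in a
natural scale.

\begin{theorem}\label{th:threshold}
For $\beta>1$, let $X_\beta$ be the Orlicz space of a Young function
equal to $\Phi(u)=\exp((\log u)^\beta)$ for large $u$. Then $X_\beta$
has Wiener's property if and only if $\beta\geq3/2$.
\end{theorem}

\begin{proof}
Assume first that $\beta\geq3/2$. Let $s_k=(2k/\beta)^{1/(\beta-1)}$ be
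the point where $s^\beta$ has derivative $2k$. Put
$a_k=\exp(s_k^\beta-2ks_k)$ and $A(u)=\sum_{k\geq1}a_ku^{2k}$. By
convexity, $a_ku^{2k}\leq\Phi(u)$ for $u\geq1$. Hence $A$ is entire and
$A(u/2)\leq\Phi(u)$ for $u\geq1$. If $s_k\leq\log u\leq s_{k+1}$, then
\[
\Phi(u)\leq a_ku^{2k}e^{2(s_{k+1}-s_k)}\leq a_k(Cu)^{2k}\leq A(Cu),
\]
because $1/(\beta-1)\leq2$ implies $s_{k+1}-s_k=O(k)$. So $X_\beta$ is
the Orlicz space of $A$, and Theorem \ref{th:positive} applies.

Now let $\beta<3/2$, and suppose that $X_\beta$ has the majorant
property. Here $\omega(s)=s^\alpha+O(1)$ with $\alpha=1/\beta\in(2/3,1)$.
For large $k$, let
\[
s=\big(\alpha(2k+1)\big)^{1/(1-\alpha)},
\]
which is the point where $x^\alpha$ has derivative $1/(2k+1)$. Choose a
prime $q$ such that $l=\log q$ satisfies
\[
\frac s{21k^2}-1\leq l\leq\frac s{21k^2}.
\]
Since $1/(1-\alpha)>3$, the quotient $l/k$ grows like a positive power
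of $k$. In particular $q>2k$.

We have $(2k+1)l\leq s/(7k)$. So on $[s,s+(2k+1)l]$ the derivative of
$x^\alpha$ lies between $1/(2k+3/2)$ and $1/(2k+1)$. It follows that
\begin{align*}
\omega(s+kl)&\leq\omega(s)+\frac l2-\frac l{4k+2}+O(1),\\
\omega(s+kl)&\leq\omega\big(s+(2k+1)l\big)-\frac l2-\frac l{8k+6}+O(1).
\end{align*}
Moreover $b_k=O(k\log k)$, so concavity gives
$\omega(s+kl+b_k)\leq\omega(s+kl)+O(\log k)$. Comparing with
\eqref{eq:explicit}, we find $l/k=O(\log k)$, a contradiction. Thus
$X_\beta$ does not have the majorant property, and Theorem
\ref{th:counter} concludes the proof.
\end{proof}

\begin{remark}
We leave two questions open. First, we do not know whether every r.i.\
space contained in $\bigcap_{p<\infty}L^p$ with Wiener's property has a
norm equivalent to a non decreasing function of the even moments.
Second, our descent from $L^p$ to $L^{2\lfloor p/2\rfloor}$ may use the
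majorant property several times. So it does not decide, for all $p$, the
question of \cite{BR} whether one positive definite function, in $L^p$
near the origin, can fail to be in $L^q(\TT)$ for a prescribed
$q>2\lfloor p/2\rfloor$.
\end{remark}

\end{document}
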